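\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Tr}{Tr}
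\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}

\title{Free cumulants of all orders: anti-commutator, commutator, and arbitrary polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Munoz George and Perales expressed the second order free cumulants of $ab+ba$, $ab-ba$ and $ab$, for second order free $a$ and $b$, as sums over non-crossing partitioned permutations. We remove the restrictions on the order and on the polynomial, and we evaluate the sums. First we prove the products as arguments formula in every order, which was known up to order three, and deduce the anti-commutator formula in every order. Then, for an arbitrary polynomial in free variables, we compute the $R$-transforms of all orders from the solution of a single matrix equation. In second order the answer is given by a determinant. In order $r\geq 3$ it is a finite sum whose indexing set depends only on $r$. As a consequence, polynomials preserve algebraicity of $R$-transforms in every order. For the anti-commutator and the commutator the determinant has size four and we expand it. As an application, we treat semicircular and free Poisson variables, and count the permutations in the formula of Munoz George and Perales.
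\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Freeness describes the limiting eigenvalue distribution of polynomials in independent unitarily invariant random matrices \cite{Voi91}. The covariances of their traces are described by second order freeness \cite{MS06}, and the classical cumulants of $r$ traces by freeness of order $r$ \cite{CMSS07}. In the latter theory a variable $x$ has free cumulants $\kappa^x_{n_1,\dots,n_r}$ of each order $r\geq 1$, and freeness means that mixed cumulants vanish.

The basic problem is to find the cumulants of a polynomial $P(a_1,\dots,a_k)$ in free variables from those of the $a_i$. Sums and products of two free variables were treated in all orders in \cite{CMSS07}. In first order, the commutator was computed by Nica and Speicher \cite{NS98}, the cumulants of the anti-commutator and of quadratic forms by Perales \cite{Per23}, and general polynomials are handled by linearization \cite{BMS17}. In second order, Munoz George and Perales \cite{MP25} obtained combinatorial formulas for $ab+ba$, $ab-ba$ and $ab$. Very recently Arizmendi, Lionni and Sigarreta \cite{ALS26} turned the formula for $ab$ into a functional relation. For Gaussian matrices, the second order Cauchy transform of a polynomial is accessible through the work of Diaz, Mingo and Belinschi \cite{DMB20}.

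In this paper we solve the problem for every polynomial, in every order, and for arbitrary individual distributions. We begin with the direct extension of the main theorem of \cite{MP25}. The set $\PS_{\NC}$ of non-crossing partitioned permutations is recalled in Section \ref{sec:prelim}.

\begin{definition}\label{def:Y}
Let $n=n_1+\dots+n_r$, $\gamma=\gamma_{2n_1,\dots,2n_r}$ and $I=(1,2)(3,4)\cdots(2n-1,2n)$.
\begin{enumerate}
\item[1.] We denote by $\YY_{n_1,\dots,n_r}$ the set of $(\cU,\pi)\in\PS_{\NC}(2n_1,\dots,2n_r)$ such that $\pi^{-1}\gamma$ separates the even numbers and all the cycles of $I\pi$ have even length.
\item[2.] As in \cite{Per23}, $\GG_\cU$ is the graph on the blocks of $\cU$ whose $l$-th edge joins the block of $2l-1$ to the block of $2l$. If it is connected and bipartite, we write $\cU=\cU'\sqcup\cU''$ for its bipartition, with the block of $1$ in $\cU'$. We let $e(\cU)$ be the number of even elements in the blocks of $\cU'$.
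\item[3.] We write $\kappa^x_{\cU'}$ for the product, over the blocks of $\cU'$, of $\kappa^x_{l_1,\dots,l_s}$, where $l_1,\dots,l_s$ are the lengths of the cycles of $\pi$ in the block. The same notation is used for $\cU''$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:anti}
Let $a,b$ be free up to order $r$ and let $\lambda\in\cc$. For every $(\cU,\pi)\in\YY_{n_1,\dots,n_r}$ the graph $\GG_\cU$ is connected and bipartite, and
\[
\kappa^{ab+\lambda ba}_{n_1,\dots,n_r}=\sum_{(\cU,\pi)\in\YY_{n_1,\dots,n_r}}\left(\lambda^{e(\cU)}\,\kappa^a_{\cU'}\kappa^b_{\cU''}+\lambda^{n-e(\cU)}\,\kappa^b_{\cU'}\kappa^a_{\cU''}\right).
\]
\end{theorem}

For $\lambda=1$, the case $r=1$ is \cite[Theorem 1.4]{Per23} and the case $r=2$ is \cite[Theorem 1.3]{MP25}. The first new instance is
\begin{equation}\label{eq:111}
\begin{split}
\kappa^{ab+ba}_{1,1,1}={}&4\kappa_3^a\kappa_3^b+12\kappa^a_{2,1}\kappa^b_2\kappa^b_1+12\kappa^b_{2,1}\kappa^a_2\kappa^a_1\\
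&+8\kappa^a_{1,1,1}(\kappa^b_1)^3+8\kappa^b_{1,1,1}(\kappa^a_1)^3+48\kappa^a_{1,1}\kappa^b_{1,1}\kappa^a_1\kappa^b_1 .
\end{split}
\end{equation}

The proof needs a formula for cumulants with products as arguments. Such a formula was found by Krawczyk and Speicher in first order \cite{KS00}, by Mingo, Speicher and Tan in second order \cite{MST09}, and by Arizmendi, Munoz George and Sigarreta in third order \cite{AMS25}. We give a short proof for all orders at once. No freeness is assumed.

\begin{theorem}\label{thm:products}
Let $x_1,\dots,x_N$ be elements of a higher order probability space. Given $0=m_0<m_1<\dots<m_n=N$, put $y_l=x_{m_{l-1}+1}\cdots x_{m_l}$ and $M=\{m_1,\dots,m_n\}$. Split $y_1,\dots,y_n$ into consecutive groups of sizes $n_1,\dots,n_r$, let $N_j$ be the total number of factors in the $j$-th group, and let $\gamma=\gamma_{N_1,\dots,N_r}$. Then
\begin{equation}\label{eq:products}
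\kappa_{n_1,\dots,n_r}(y_1,\dots,y_n)=\sum_{\substack{(\cV,\pi)\in\PS_{\NC}(N_1,\dots,N_r)\\ \pi^{-1}\gamma\text{ separates }M}}\kappa_{(\cV,\pi)}(x_1,\dots,x_N).
\end{equation}
\end{theorem}

The number of terms in Theorem \ref{thm:anti} grows quickly with $n$. Our main result evaluates the generating series of such sums.

\begin{notation}
For a variable $x$ we put
\[
F^x_r(z_1,\dots,z_r):=\sum_{n_1,\dots,n_r\geq1}\kappa^x_{n_1,\dots,n_r}\frac{z_1^{n_1}}{n_1}\cdots\frac{z_r^{n_r}}{n_r},
\]
so that $R^x_r:=\partial_{z_1}\cdots\partial_{z_r}F^x_r$ is the $R$-transform of order $r$. We let $L^x$ be the linear functional given by
\[
L^x[t_1^{n_1}\cdots t_s^{n_s}]:=\kappa^x_{n_1,\dots,n_s},\qquad n_1,\dots,n_s\geq1 .
\]
It acts only on the variables called $t$, entrywise on matrices and coefficientwise on formal power series in the other variables.
\end{notation}

Adding a constant to $P$ changes only $\kappa_1^P$, see \cite[Section 7]{CMSS07}. Thus we assume that $P$ has no constant term.

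\begin{definition}\label{def:lin}
Let $E\in M_d(\cc)$ be the projection on the first coordinate and let $Q=1-E$. A \emph{linearization} of $P$ is a tuple $A_1,\dots,A_k\in M_d(\cc)$ such that every $QA_iQ$ is strictly upper triangular and the coefficient of $a_{i_1}\cdots a_{i_l}$ in $P$ is $\Tr(A_{i_1}QA_{i_2}\cdots QA_{i_l}E)$. To it we associate the system
\begin{equation}\label{eq:system}
\begin{gathered}
B_i(t,z)=tA_i\big(1-tX(z)A_i\big)^{-1},\qquad Y(z)=\sum_{i=1}^kL^{a_i}[B_i(t,z)],\\
G=Q(1-YQ)^{-1},\qquad K=z(1-QY)^{-1}E(1-YQ)^{-1},\qquad X=G+K .
\end{gathered}
\end{equation}
\end{definition}

Every polynomial has a linearization, and \eqref{eq:system} has a unique power series solution such that $X(0)=QX(0)Q$ is upper triangular; see Section \ref{ssec:system}. This solution involves only first order cumulants. From it we form $\Lambda_i(t,z):=-\log\det(1-tX(z)A_i)$ and
\[
\bB(z,w):=\sum_{i=1}^kL^{a_i}[B_i(t,z)\otimes B_i(t,w)],\qquad
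\bW(z,w):=X(z)\otimes X(w)-K(z)\otimes K(w).
\]
These two tensors are taken in $M_d\otimes M_d^{\mathrm{op}}$, which we identify with $M_{d^2}$ by transposing the second factor.

\begin{theorem}\label{thm:main}
Let $a_1,\dots,a_k$ be free up to order $r$, and let $P$ be a polynomial in them with linearization $A_1,\dots,A_k$.
\begin{enumerate}
\item[1.] For $r=1$, one has $R_1^P=\Tr\big(EY(1-QY)^{-1}\big)$.
\item[2.] For $r=2$, one has
\[
F^P_2(z,w)=-\log\det\big(1-\bW(z,w)\bB(z,w)\big)+\sum_{i=1}^kL^{a_i}\big[\Lambda_i(t_1,z)\Lambda_i(t_2,w)\big].
\]
\item[3.] For $r\geq3$, one has
\[
F^P_r(z_1,\dots,z_r)=\sum_{\fs\in\mathcal S_r}\wt(\fs).
\]
Here $\mathcal S_r$ is the finite set of schemes with $r$ faces (Definition \ref{def:nodal}), which depends only on $r$. The weight $\wt(\fs)$ is the explicit expression in $G$, $K$, $B_i$, $\Lambda_i$ and $(1-\bW\bB)^{-1}$ given in Definition \ref{def:weight}.
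\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:alg}
In the setting of Theorem \ref{thm:main}, if $R^{a_i}_s$ is an algebraic power series for all $i$ and all $s\leq r$, then so is $R^P_r$.
\end{corollary}

\begin{remark}
Part 1 of Theorem \ref{thm:main} is a formal version of the known linearization method \cite{BMS17}, and in first order the preservation of algebraicity is due to Anderson \cite{And14}. What is new is the case $r\geq2$. The description of higher order cumulants by planar objects glued along a tree goes back to \cite{CMSS07} and is developed for one variable in \cite{BCGLS21,Lio22}. The reduction of a map to a scheme is a standard enumerative device \cite{Wri77,CMS09}. We can apply it because the separation condition in Theorem \ref{thm:products} becomes a condition on one vertex at a time.
\end{remark}

For a quadratic form $P=\sum_{i,j}c_{ij}a_ia_j$, with $C=(c_{ij})\in M_k(\cc)$, the linearization can be eliminated. Define power series in $z$ by
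\begin{equation}\label{eq:quadsystem}
\begin{gathered}
D_i(t,z)=1-u_it-v_it^2,\qquad q_i=L^{a_i}[t/D_i],\qquad p_i=L^{a_i}[t^2/D_i],\\
u=z(C+C^T)q,\qquad \Pi=z(1-zCp)^{-1}C,\qquad v_i=\Pi_{ii},
\end{gathered}
\end{equation}
where $u,q$ are column vectors and $p=\diag(p_i)$. Because of the factors $z$, these equations determine the coefficients recursively, starting from $u_i(0)=v_i(0)=0$. Throughout the paper, \emph{a bar means that $z$ is replaced by $w$}. For $j=2,3,4$ let $h_j$ be the diagonal matrix with entries $h_j^{a_i}:=L^{a_i}[t^j/(D_i\bar D_i)]$.

\begin{theorem}\label{thm:quad}
Let $a_1,\dots,a_k$ be second order free and let $P=\sum_{i,j}c_{ij}a_ia_j$. Then
\[
F_2^P(z,w)=-\log\frac{\Delta(z,w)}{\Delta(z,0)\Delta(0,w)}+\sum_{i=1}^kL^{a_i}\big[\log D_i(t_1,z)\,\log D_i(t_2,w)\big],
\]
where, with $\circ$ denoting the entrywise product,
\[
\Delta(z,w)=\det\left(1-\begin{pmatrix}zC+wC^T&0\\0&\Pi\circ\bar\Pi^T\end{pmatrix}\begin{pmatrix}h_2&h_3\\h_3&h_4\end{pmatrix}\right).
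\]
\end{theorem}

Corollary \ref{cor:lambda} expands $\Delta$ for $ab+\lambda ba$. The case $\lambda=0$ is the main theorem of \cite{ALS26}, and the cases $\lambda=\pm1$ evaluate the sums in \cite[Theorems 1.3 and 1.5]{MP25}.

Our results also bear on two questions raised in \cite{MP25}. Corollary \ref{cor:K} describes the Kreweras complements of their indexing permutations without reference to graphs. Theorem \ref{thm:comm} gives a formula for the commutator that is cancellation free whenever $\kappa_3,\kappa_5,\dots$ vanish for one of the two variables. Without this assumption the formula has one negative term, and we do not obtain a cancellation free version; see Remark \ref{rem:sign}.

\medskip
\textbf{Organization of the paper.} Section \ref{sec:prelim} collects what we need on permutations, maps and cumulants. Theorem \ref{thm:products} is proved in Section \ref{sec:products} and Theorem \ref{thm:anti} in Section \ref{sec:anti}. Section \ref{sec:poly} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:alg}. We specialize to quadratic forms in Section \ref{sec:quad} and to the commutator in Section \ref{sec:comm}. Section \ref{sec:app} treats semicircular and free Poisson variables.

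\section{Preliminaries}\label{sec:prelim}

\subsection{Permutations and maps}\label{ssec:maps}

Permutations are composed from right to left, and $\#$ counts cycles or blocks. In a join $\vee$, a permutation stands for its partition into cycles. We write $\gamma_{N_1,\dots,N_r}$ for the permutation whose cycles are consecutive increasing intervals of lengths $N_1,\dots,N_r$.

For $\rho\in S_N$ and $M\subset[N]$, let $\rho|_M$ be the first return map of $\rho$ to $M$. We say that $\rho$ \emph{separates} $M$ if $\rho|_M$ is the identity. If $\tau$ is a permutation of $M$, extended by the identity, then
\begin{equation}\label{eq:return}
(\rho\tau)|_M=\rho|_M\,\tau,\qquad\text{and $\rho\tau$ and $\rho$ have the same cycles disjoint from $M$.}
\end{equation}
Indeed, $\rho\tau$ sends $m\in M$ to $\rho(\tau(m))$ and then agrees with $\rho$ until it returns to $M$.

A \emph{planar map} is a connected graph embedded in the oriented sphere, up to orientation preserving homeomorphism; see \cite{LZ04} for background. We use two standard facts.
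\begin{enumerate}
\item[(M1)] A planar map is bipartite if and only if all its faces have even length.
\item[(M2)] A non-trivial automorphism of a planar map is realized by a rotation. Hence it fixes only two cells (vertices, edges or faces).
\end{enumerate}

A pair $\pi,\gamma\in S_N$ encodes a collection of maps on oriented surfaces, one for each block of $\pi\vee\gamma$. The edges are the elements of $[N]$, the black vertices are the cycles of $\pi$, and the white vertices are the cycles of $\pi^{-1}\gamma$. Call $h$ the black corner between the edges $\pi^{-1}(h)$ and $h$, and call $h'$ the white corner between $h$ and $\pi^{-1}\gamma(h)$. Along a face one then meets the corners $h,h',\gamma(h),\gamma(h)',\dots$, so the faces are the cycles of $\gamma$. If $g$ is the sum of the genera, Euler's formula reads
\begin{equation}\label{eq:euler}
\#\pi+\#(\pi^{-1}\gamma)+\#\gamma=N+2\#(\pi\vee\gamma)-2g .
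\end{equation}

\subsection{Partitioned permutations}

Let $\PS(N)$ be the set of pairs $(\cV,\pi)$, where $\pi\in S_N$ and $\cV$ is a partition whose blocks are unions of cycles of $\pi$. The length of such a pair is $|(\cV,\pi)|=N-2\#\cV+\#\pi$. Its \emph{defect} with respect to $\gamma\in S_N$ is
\begin{equation}\label{eq:defect}
\begin{split}
\delta(\cV,\pi;\gamma)&:=|(\cV,\pi)|+\big(N-\#(\pi^{-1}\gamma)\big)-|(\cV\vee\gamma,\gamma)|\\
&\phantom{:}=N-2\#\cV+\#\pi-\#(\pi^{-1}\gamma)+2\#(\cV\vee\gamma)-\#\gamma .
\end{split}
\end{equation}

\begin{definition}[\cite{CMSS07}]
For $\gamma=\gamma_{N_1,\dots,N_r}$, the set $\PS_{\NC}(N_1,\dots,N_r)$ consists of the $(\cV,\pi)$ with $\cV\vee\gamma=1_N$ and $\delta(\cV,\pi;\gamma)=0$.
\end{definition}

Let $\mathcal T(\cV,\pi;\gamma)$ be the bipartite graph whose vertices are the blocks of $\cV$ and the blocks of $\pi\vee\gamma$, and in which each cycle of $\pi$ is an edge joining the two blocks that contain it. The following fact is well known.

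\begin{lemma}\label{lem:defect}
One has $\delta(\cV,\pi;\gamma)\geq0$, with equality if and only if $g=0$ in \eqref{eq:euler} and $\mathcal T(\cV,\pi;\gamma)$ is a forest.
\end{lemma}

\begin{proof}
By \eqref{eq:euler}, $\delta=2g+2\big(\#\pi-\#\cV-\#(\pi\vee\gamma)+\#(\cV\vee\gamma)\big)$. The expression in parentheses is the number of edges of $\mathcal T$, minus its number of vertices, plus its number of components.
\end{proof}

\subsection{Free cumulants}

We follow \cite[Section 7]{CMSS07}. A \emph{higher order probability space} is a unital algebra with symmetric multilinear functionals $\varphi_r$, $r\geq 1$, which are tracial in each argument and satisfy $\varphi_1(1)=1$ and $\varphi_r(1,\dots)=0$ for $r\geq2$. For $(\cW,\gamma)\in\PS(N)$, the moment $\varphi_{(\cW,\gamma)}(x_1,\dots,x_N)$ is a product over the blocks of $\cW$. A block with $s$ cycles contributes $\varphi_s$ evaluated at the products of the $x_h$ along these cycles. The cumulants are defined by
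\begin{equation}\label{eq:momcum}
\varphi_{(\cW,\gamma)}=\sum_{\substack{(\cV,\pi)\in\PS(N)\\ \cV\vee\gamma=\cW,\ \delta(\cV,\pi;\gamma)=0}}\kappa_{(\cV,\pi)}\qquad\text{for all }(\cW,\gamma)\in\PS(N).
\end{equation}
The pair $(\cW,\gamma)$ occurs in the sum, and all the other pairs have smaller length. Hence \eqref{eq:momcum} has a unique solution. This solution is invariant under relabelling and multiplicative over the blocks of $\cV$. One writes $\kappa_{N_1,\dots,N_r}$ for the cumulant indexed by $(1_N,\gamma_{N_1,\dots,N_r})$ and calls $r$ its order.

We say that $a_1,\dots,a_k$ are \emph{free up to order $r$} if their mixed cumulants of order at most $r$ vanish. For $r=2$ this is second order freeness. By Lemma \ref{lem:defect}, a block of an element of $\PS_{\NC}(N_1,\dots,N_r)$ contains at most $r$ cycles. So our statements in order $r$ involve only $\varphi_1,\dots,\varphi_r$.

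\section{Products as arguments}\label{sec:products}

We keep the notation of Theorem \ref{thm:products} and identify $M$ with $[n]$. Let $\iota\in S_N$ be the permutation with cycles $(m_{l-1}+1,\dots,m_l)$. For $\tau\in S_n$, the permutation $\iota\tau$ is obtained from $\tau$ by replacing each $l$ with the $l$-th interval. In particular $\iota\gamma_{n_1,\dots,n_r}=\gamma$.

The idea is to project partitioned permutations of the factors onto partitioned permutations of the products. For $(\cV,\pi)\in\PS(N)$ define
\[
\Psi(\cV,\pi):=(\cU,\sigma),\qquad \cU:=(\cV\vee\iota)|_M,\qquad \sigma:=(\iota^{-1}\pi)|_M .
\]
Each cycle of $\iota^{-1}\pi$ lies in a block of $\cV\vee\iota$, so $(\cU,\sigma)\in\PS(n)$.

\begin{lemma}\label{lem:additive}
Let $(\cU,\sigma)=\Psi(\cV,\pi)$ and $\tau\in S_n$.
\begin{enumerate}
\item[1.] The permutation $\pi^{-1}\iota\tau$ separates $M$ if and only if $\tau=\sigma$.
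\item[2.] The partition $\cV\vee\iota\tau$ is obtained from $\cU\vee\tau$ by replacing each $l$ with the $l$-th interval.
\item[3.] $\delta(\cV,\pi;\iota\tau)=\delta(\cV,\pi;\iota)+\delta(\cU,\sigma;\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:return} we have $(\pi^{-1}\iota\tau)|_M=\sigma^{-1}\tau$, which gives part 1. Part 2 holds because the partition into cycles of $\iota\tau$ is $\iota\vee\tau$. Let $f$ be the number of cycles of $\pi^{-1}\iota$ disjoint from $M$. Then
\[
\#(\pi^{-1}\iota\tau)=f+\#(\sigma^{-1}\tau),\qquad \#(\cV\vee\iota\tau)=\#(\cU\vee\tau),\qquad \#(\iota\tau)=\#\tau .
\]
By \eqref{eq:defect}, the difference $\delta(\cV,\pi;\iota\tau)-\delta(\cU,\sigma;\tau)$ therefore does not depend on $\tau$. Taking $\tau=\mathrm{id}$, for which $\delta(\cU,\sigma;\mathrm{id})=0$, gives part 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:products}]
For $(\cU,\sigma)\in\PS(n)$ put
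\[
\tilde\kappa_{(\cU,\sigma)}:=\sum_{\substack{\Psi(\cV,\pi)=(\cU,\sigma)\\ \delta(\cV,\pi;\iota)=0}}\kappa_{(\cV,\pi)}(x_1,\dots,x_N).
\]
Let $(\cW,\tau)\in\PS(n)$, and let $\widehat\cW$ be obtained from $\cW$ by replacing points with intervals. Then $\varphi_{(\cW,\tau)}(y_1,\dots,y_n)=\varphi_{(\widehat\cW,\iota\tau)}(x_1,\dots,x_N)$. We expand the right side by \eqref{eq:momcum} and group the terms according to the value of $\Psi$. Since defects are non-negative, parts 2 and 3 of Lemma \ref{lem:additive} give
\[
\varphi_{(\cW,\tau)}(y_1,\dots,y_n)=\sum_{\cU\vee\tau=\cW,\ \delta(\cU,\sigma;\tau)=0}\tilde\kappa_{(\cU,\sigma)} .
\]
By uniqueness in \eqref{eq:momcum}, $\tilde\kappa_{(\cU,\sigma)}=\kappa_{(\cU,\sigma)}(y_1,\dots,y_n)$.

It remains to identify the pairs $(\cV,\pi)$ with $\Psi(\cV,\pi)=(1_n,\gamma_{n_1,\dots,n_r})$ and $\delta(\cV,\pi;\iota)=0$. Write $\Psi(\cV,\pi)=(\cU,\sigma)$. By part 1, $\sigma=\gamma_{n_1,\dots,n_r}$ if and only if $\pi^{-1}\gamma$ separates $M$. Assume this. As $\cU\vee\sigma=\cU$, part 2 shows that $\cU=1_n$ if and only if $\cV\vee\gamma=1_N$. As $\delta(\cU,\sigma;\sigma)=0$, part 3 shows that $\delta(\cV,\pi;\iota)=\delta(\cV,\pi;\gamma)$. So these pairs are exactly the ones in \eqref{eq:products}.
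\end{proof}

\begin{remark}\label{rem:iota}
The last paragraph also shows that every pair in \eqref{eq:products} satisfies $\cV\vee\iota=1_N$ and $\delta(\cV,\pi;\iota)=0$.
\end{remark}

\section{Anti-commutator}\label{sec:anti}

We now take all the products to have two factors, so that $\iota=I$ and $M$ is the set of even numbers.

\begin{proposition}\label{prop:bip}
Let $(\cU,\pi)\in\PS_{\NC}(2n_1,\dots,2n_r)$ be such that $\pi^{-1}\gamma$ separates the even numbers. Then $\GG_\cU$ is connected. It is bipartite if and only if all the cycles of $I\pi$ have even length.
\end{proposition}

\begin{proof}
By Remark \ref{rem:iota} we have $\cU\vee I=1_{2n}$, so $\GG_\cU$ is connected, and we have $\delta(\cU,\pi;I)=0$. Let $\GG_\pi$ be the graph whose vertices are the cycles of $\pi$ and whose edges are the cycles of $I$. The permutation $\pi$ orders the half-edges around each vertex, and the faces of the resulting embedding are the cycles of $I\pi=(\pi^{-1}I)^{-1}$. By Lemma \ref{lem:defect}, the components of $\GG_\pi$ are planar maps and $\mathcal T(\cU,\pi;I)$ is a tree. The latter means that $\GG_\cU$ is obtained by gluing these components at vertices without creating new cycles. Hence $\GG_\cU$ is bipartite if and only if every component of $\GG_\pi$ is, and we conclude by (M1).
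\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anti}]
Expand the cumulant by multilinearity and apply Theorem \ref{thm:products}. We get a sum over the pairs $(\cU,\pi)$ of Proposition \ref{prop:bip}, and over the ways of placing one $a$ and one $b$ on each set $\{2l-1,2l\}$. Each $a$ in an even position carries a factor $\lambda$. By freeness, only the placements that are constant on the blocks of $\cU$ contribute, and these are the proper two-colourings of $\GG_\cU$. By Proposition \ref{prop:bip} there are none unless $(\cU,\pi)\in\YY_{n_1,\dots,n_r}$. In that case there are two, which put $a$ on $\cU'$ or on $\cU''$. They have $e(\cU)$ and $n-e(\cU)$ letters $a$ in even positions, respectively.
\end{proof}

For $n_1=n_2=n_3=1$, the graph $\GG_\pi$ is a triple edge, a double edge and a single edge, or three single edges. These cases account for $2$, $24$ and $32$ elements of $\YY_{1,1,1}$, and they give \eqref{eq:111}.

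\subsection{The indexing set in second order}

Let $S_{\NC}(2n,2m)$ be the set of annular non-crossing permutations, and let $\gamma=\gamma_{2n,2m}$. In \cite{MP25}, $\JJ_{2n,2m}$ denotes the set of $\pi\in S_{\NC}(2n,2m)$ such that $\GG_\pi$ is bipartite and $\pi^{-1}\gamma$ separates the even numbers. Section 4.2 of that paper asks for a description of $\mathcal K_{2n,2m}:=\{\pi^{-1}\gamma:\pi\in\JJ_{2n,2m}\}$ that does not use the graph.

\begin{corollary}\label{cor:K}
A permutation $\sigma\in S_{\NC}(2n,2m)$ belongs to $\mathcal K_{2n,2m}$ if and only if it separates the even numbers, its cycles without even numbers have even length, and the lengths of its cycles through $2,4,\dots,2n$ have an even sum.
\end{corollary}

\begin{proof}
Assume that $\sigma$ separates the even numbers and put $\pi=\gamma\sigma^{-1}\in S_{\NC}(2n,2m)$. We have $\gamma=I\tau$ with $\tau=(2,4,\dots,2n)(2n+2,\dots,2n+2m)$, so $(I\pi)^{-1}=\sigma\tau^{-1}$. This permutation keeps the cycles of $\sigma$ without even numbers. It merges the cycles through $2,\dots,2n$ into one cycle, and the remaining ones into another. Since all the lengths add up to $2n+2m$, the claim follows from Proposition \ref{prop:bip}.
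\end{proof}

\section{Arbitrary polynomials}\label{sec:poly}

To prove Theorem \ref{thm:main} we first write $F_r^P$ as a sum over maps with $r$ faces. Then we sum over the trees and the chains contained in these maps, after which finitely many shapes remain.

\subsection{The matrix equation}\label{ssec:system}

To construct a linearization of $P$, index the coordinates by the words $\omega$ in $1,\dots,k$ of length less than $\deg P$, ordered by length, with the empty word first. Put $(A_i)_{\omega,\omega i}=1$ whenever $\omega i$ is such a word, let $(A_i)_{\omega,\emptyset}$ be the coefficient of the word $\omega i$ in $P$, and let the other entries be zero.

Call $X\in M_d(\cc[[z]])$ \emph{admissible} if $X(0)=QX(0)Q$ is upper triangular. In that case $X(0)A_i$ is nilpotent, so the coefficients of $B_i$ and $\Lambda_i$ in $z$ are polynomials in $t$. Moreover, at $z=0$ the matrices $QB_iQ$ and $QYQ$ are strictly upper triangular, and $G=QGQ$ is upper triangular. Hence all the terms of \eqref{eq:system} are defined, and $\bW\bB$ is nilpotent at $z=w=0$.

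\begin{lemma}\label{lem:unique}
The system \eqref{eq:system} has at most one admissible solution.
\end{lemma}

\begin{proof}
For two solutions $X,\tilde X$, the resolvent identity gives
\[
B_i-\tilde B_i=B_i(X-\tilde X)\tilde B_i,\qquad G-\tilde G=G(Y-\tilde Y)\tilde G .
\]
Suppose that $X\neq\tilde X$, and let $H$ be the lowest non-zero coefficient of $X-\tilde X$. Because of the factor $z$ in $K$, the difference $K-\tilde K$ does not contribute in that degree. So
\begin{equation}\label{eq:H}
H=\sum_iL^{a_i}\big[GB_iH\tilde B_i\tilde G\big]\Big|_{z=0}.
\end{equation}
In particular $H=QH$, so $GB_i$ may be replaced by $GB_iQ$, which is strictly upper triangular at $z=0$. Iterating \eqref{eq:H} $d$ times gives $H=0$, a contradiction.
\end{proof}

Existence is proved in Lemma \ref{lem:trees}.

\subsection{A sum over maps}

\begin{definition}\label{def:nodal}
A \emph{nodal map} with $r$ faces consists of the following data.
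\begin{enumerate}
\item[1.] A collection of planar maps, called \emph{components}. Their vertices are coloured black or white, and their faces, $r$ in total, are labelled $1,\dots,r$.
\item[2.] A partition of the black vertices into \emph{nodes}. We require that the graph on the components and the nodes, in which each black vertex is an edge from its component to its node, is a tree.
\end{enumerate}
A vertex is \emph{pinned} if it is black and its node has at least two vertices. A nodal map is \emph{proper} if every component has an edge and every edge has ends of different colours. A \emph{scheme} is a nodal map, not necessarily proper, in which every unpinned vertex has degree at least three. We denote by $\mathcal S_r$ the set of schemes with $r$ faces, up to isomorphism.
\end{definition}

The set $\mathcal S_r$ is finite. Indeed, there are at most $r$ components, hence at most $2r-2$ pinned vertices. If a component has $f$ faces, $p$ pinned vertices and $v$ other vertices, then it has $v+p+f-2$ edges, and so $3v\leq2(v+p+f-2)$.

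We give a weight $\omega(\fm)$ to each proper nodal map $\fm$. Choose a label $i\in[k]$ for each node, and mark at most one corner of each white vertex. In each corner of a black vertex $\nu$ with label $i$ put $t_\nu A_i$. In a white corner of the face $j$ put $z_jE$ if it is marked, and $Q$ otherwise. For each face, take the trace of the product of the matrices met along it. Multiply these traces, apply $L^{a_i}$ to the variables $t_\nu$ of each node with label $i$, and sum over all choices.

A product of $d$ consecutive factors $QA_iQ$ is zero. So only finitely many maps contribute to each monomial in the $z_j$. The same holds for the trees and chains below, which justifies all the rearrangements that follow.

\begin{proposition}\label{prop:maps}
One has $F_r^P=\sum_\fm\omega(\fm)/|\Aut\fm|$, where the sum is over the isomorphism classes of proper nodal maps with $r$ faces.
\end{proposition}

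\begin{proof}
Expand each entry of $\kappa^P_{n_1,\dots,n_r}$ into monomials and apply Theorem \ref{thm:products}. By freeness and Definition \ref{def:lin}, $\kappa^P_{n_1,\dots,n_r}z_1^{n_1}\cdots z_r^{n_r}$ is the sum of
\begin{equation}\label{eq:term}
\kappa_{(\cV,\pi)}(a_{i(1)},\dots,a_{i(N)})\prod_{j=1}^r\Tr\prod_{h\in\text{$j$-th cycle of }\gamma}A_{i(h)}T_h
\end{equation}
over all $N_1,\dots,N_r$ and all tuples $(\cV,\pi,i,M)$ of the following kind. The pair $(\cV,\pi)$ is in $\PS_{\NC}(N_1,\dots,N_r)$. The map $i:[N]\to[k]$ is constant on the blocks of $\cV$. The set $M$ is separated by $\pi^{-1}\gamma$ and has $n_j$ points in the $j$-th cycle of $\gamma$, one of which is the last point of that cycle. Here $T_h=z_jE$ if $h\in M$, and $T_h=Q$ otherwise.

Drop the requirement on the last points. The group $\mathbb Z_{N_1}\times\dots\times\mathbb Z_{N_r}$ then acts on the tuples by rotating the cycles of $\gamma$, and it preserves \eqref{eq:term}. In each orbit, the proportion of tuples that meet the requirement is $\prod_jn_j/N_j$. Therefore $F_r^P$ is the sum of \eqref{eq:term}, divided by $N_1\cdots N_r$, over all tuples in which $M$ is separated by $\pi^{-1}\gamma$. We may include the sets $M$ that miss a cycle of $\gamma$, because the corresponding trace is zero.

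By Section \ref{ssec:maps} and Lemma \ref{lem:defect}, the elements of $\PS_{\NC}(N_1,\dots,N_r)$ are the proper nodal maps whose $j$-th face has $N_j$ black corners, one of which is distinguished. The nodes are the blocks of $\cV$. The set $M$ is separated by $\pi^{-1}\gamma$ exactly when each white vertex has at most one corner $h'$ with $h\in M$. Thus the sum over $i$ and $M$ gives $\omega(\fm)$. Finally, $\fm$ arises from $N_1\cdots N_r/|\Aut\fm|$ partitioned permutations.
\end{proof}

\subsection{Trees}

Consider a plane tree that hangs by one edge from a corner of a face with variable $z$. All its corners lie in that face and are met consecutively. So, after summing over its labels and marks and applying the functionals at its black vertices, the tree contributes a matrix. Let $X(z)$ be the sum of these matrices over the trees whose first vertex is white, and let $Y(z)$ be the sum over those whose first vertex is black. The trees are properly coloured and have no pinned vertices.

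\begin{lemma}\label{lem:trees}
These series form an admissible solution of \eqref{eq:system}. Inserting an arbitrary sequence of trees in a corner turns its weight into
\begin{enumerate}
\item[1.] $B_i(t_\nu,z)$, for a corner of a black vertex $\nu$ with label $i$;
\item[2.] $G(z)$, for a white corner, if none of the corners into which it is split is marked;
\item[3.] $K(z)$, for a white corner, if exactly one of them is marked.
\end{enumerate}
\end{lemma}

\begin{proof}
The three weights are
\[
\sum_{m\geq0}tA_i(XtA_i)^m,\qquad \sum_{m\geq0}Q(YQ)^m,\qquad \sum_{m,m'\geq0}(QY)^mzE(YQ)^{m'},
\]
which are the expressions for $B_i$, $G$ and $K$ in \eqref{eq:system}. A hanging tree is a vertex of degree one with a sequence of trees inserted in its corner. Hence $Y=\sum_iL^{a_i}[B_i]$ and $X=G+K$. Finally, $X(0)$ is a linear combination of $Q$ and of products of the matrices $QA_iQ$, so $X$ is admissible.
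\end{proof}

\subsection{Proof of the main formula}

\begin{definition}\label{def:weight}
Let $\fs\in\mathcal S_r$. Orient each edge from black to white if its ends have different colours, and arbitrarily otherwise. Choose a label $i\in[k]$ for each node, and mark at most one corner of each white vertex.
\begin{enumerate}
\item[1.] In a corner of the face $j$ put $B_i(t_\nu,z_j)$ if its vertex $\nu$ is black with label $i$. Put $K(z_j)$ if it is white and marked, and $G(z_j)$ if it is white and unmarked.
\item[2.] Suppose that the face $j$ runs along an edge in the positive direction and the face $l$ in the negative direction, where $j=l$ is allowed. According as the ends of the edge are black and white, both black, or both white, put on it the tensor
\[
(1-\bW\bB)^{-1},\qquad(1-\bW\bB)^{-1}\bW,\qquad\text{or}\qquad\bB(1-\bW\bB)^{-1},
\]
evaluated at $(z_j,z_l)$. Its first factor goes on the side of $j$ and its second factor on the side of $l$.
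\item[3.] For each face, take the trace of the product of the matrices met along it, extending by linearity in the tensors. If the face $j$ belongs to a component that is a single vertex $\nu$, with label $i$, take $\Lambda_i(t_\nu,z_j)$ instead.
\end{enumerate}
Multiply over the faces, apply $L^{a_i}$ to the variables of each node with label $i$, and sum over the labels and marks. The result is $\wt(\fs)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We evaluate the sum in Proposition \ref{prop:maps}.

Let $r=1$. The maps are plane trees, and $z\partial_zF_1^P$ counts them with one distinguished marked corner. The other corners of the same white vertex are unmarked. Hence $zR_1^P=\sum_{m\geq0}\Tr(zEY(QY)^m)$, which is part 1.

Let $r\geq2$. Every component has a cycle or a pinned vertex. Repeatedly deleting the unpinned vertices of degree one therefore leaves a well defined \emph{core}. If the core of a component has an edge, the component is recovered by inserting a sequence of trees in each corner of the core. By Lemma \ref{lem:trees}, the corners of the core then carry the weights in item 1 of Definition \ref{def:weight}, with at most one $K$ at each white vertex.

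In particular, an unpinned vertex of degree two in the core, lying between the faces $j$ and $l$, carries $\bB(z_j,z_l)$ if it is black. If it is white, it carries
\[
G(z_j)\otimes G(z_l)+K(z_j)\otimes G(z_l)+G(z_j)\otimes K(z_l)=\bW(z_j,z_l).
\]
The two sides of a chain of such vertices are run in opposite directions. So the weight of the chain is the product of these tensors in $M_d\otimes M_d^{\mathrm{op}}$.

An automorphism of a nodal map fixes every face, and hence every component. Since the graph in Definition \ref{def:nodal} is a tree, it also fixes every pinned vertex. Thus $\Aut\fm$ is the product, over the components, of the groups of automorphisms that fix the faces and the pinned vertices. Consider a component with $f$ faces and $p$ pinned vertices. There are three cases.

\emph{Case 1: $f=p=1$.} The component is a cyclic sequence of $m\geq1$ trees around the pinned vertex $\nu$. Counting cyclic sequences with the inverse of their number of symmetries, we obtain $\sum_{m\geq1}\frac1m\Tr\big((t_\nu A_iX(z_j))^m\big)=\Lambda_i(t_\nu,z_j)$.

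\emph{Case 2: $f=2$ and $p=0$.} The component is the whole nodal map, so $r=2$. Its core is a cycle with $m\geq1$ vertices of each colour, which has $m$ automorphisms. The product of the traces along the two faces is the trace in $M_{d^2}$. We obtain $\sum_{m\geq1}\frac1m\Tr\big((\bW\bB)^m\big)=-\log\det(1-\bW\bB)$.

\emph{Case 3: $f+p\geq3$.} The core has an edge, and it has a vertex that is pinned or has degree at least three. So we can erase the unpinned vertices of degree two, merging their two edges, and we get a component of a scheme. By (M2), neither this map nor the original component has a non-trivial automorphism fixing the faces and the pinned vertices. Hence each component with this reduction is obtained exactly once by replacing every edge with a chain of alternating colours, and then inserting trees. According to the colours of the ends of the edge, the chains sum to
\[
\sum_{m\geq0}(\bW\bB)^m,\qquad\sum_{m\geq0}(\bW\bB)^m\bW,\qquad\text{or}\qquad\sum_{m\geq0}\bB(\bW\bB)^m .
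\]
These are the tensors in item 2 of Definition \ref{def:weight}.

For $r=2$, a proper nodal map is either as in Case 2, or it has two components as in Case 1 joined by one node. This proves part 2. For $r\geq3$ only Cases 1 and 3 occur, and the maps that reduce to a given scheme $\fs$ contribute $\wt(\fs)$. This proves part 3.
\end{proof}

\subsection{Algebraicity}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
We use the standard facts that algebraic power series form a ring that is closed under derivatives, exact division and substitution of series without constant term, and that the implicit function theorem holds in this ring.

Let $s\leq r$ and $n_1,\dots,n_s\geq1$. Let $\psi_1,\dots,\psi_s$ be polynomials with constant term $1$ whose other coefficients are indeterminates. We claim that $L^{a_i}\big[\prod_jt_j^{n_j}/\psi_j(t_j)\big]$ is an algebraic power series in these coefficients. If $\psi_j=1-x_jt$ for all $j$, this series is obtained from $R^{a_i}_s(x_1,\dots,x_s)$ by removing the first Taylor terms in each variable and dividing by a monomial. In general, write $\psi_j=\prod_l(1-x_{jl}t)$. Partial fractions show that the series is algebraic over $\cc(x_{jl})$, which is a finite extension of the field generated by the coefficients. This proves the claim.

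By Cramer's rule, each entry of $B_i$ is $t$ times a polynomial in $t$ and the entries of $X$, divided by $\det(1-tXA_i)$. This determinant equals $1$ at $X=X(0)$. By the claim, \eqref{eq:system} has the form $X=\Theta(X,z)$, where $\Theta$ is an algebraic power series in $z$ and the entries of $X-X(0)$. A vector $H$ in the kernel of the Jacobian of $X-\Theta$ at $(X(0),0)$ satisfies \eqref{eq:H} with $\tilde X=X$, so it is zero. Hence $X(z)$ is algebraic, and so are $Y$, $G$, $K$, $\bB$ and $\bW$.

Now apply $\partial_{z_1}\cdots\partial_{z_r}$ to the formulas for $F_r^P$. The derivatives of the logarithm of an algebraic series are algebraic. When a factor $\Lambda_i(t,z_j)$ occurs, it is the only factor that depends on $z_j$, and $\partial_z\Lambda_i=\Tr(X'B_i)$. So every term is algebraic, again by the claim.
\end{proof}

\section{Quadratic forms}\label{sec:quad}

A quadratic form has a linearization by matrices of rank at most two, and this lets us shrink the determinant in Theorem \ref{thm:main}.

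\begin{proof}[Proof of Theorem \ref{thm:quad}]
Take a basis $e_0,\dots,e_k$, let $E=e_0e_0^T$, and regard $k\times k$ matrices as acting on the range of $Q$. Then $A_i=e_0e_i^T+Ce_ie_0^T$ is a linearization of $P$. Consider the solution of \eqref{eq:system}. We have $K=z\,\xi\zeta^T$, where
\begin{equation}\label{eq:xi}
\xi=e_0+QY\xi,\qquad \zeta^T=e_0^T+\zeta^TYQ .
\end{equation}
Put $\alpha_i=e_i^T\xi$, $\beta_i=\zeta^TCe_i$, $u_i=z(\alpha_i+\beta_i)$, $\Pi=zGC$ and $v_i=\Pi_{ii}$. Define $D_i,p_i,q_i$ by the first line of \eqref{eq:quadsystem}. We first check that the second line holds as well.

Working with Laurent series, introduce the $(k+1)\times2$ and $2\times(k+1)$ matrices
\[
U_i=\big(z(Ce_i-\beta_ie_0),\ e_0\big),\qquad V_i=\begin{pmatrix}e_i^T-\alpha_ie_0^T\\ z^{-1}e_0^T\end{pmatrix}.
\]
They satisfy $V_i\xi=(0,z^{-1})^T$ and $\zeta^TU_i=(0,1)$. With $E_{11},E_{22}$ the diagonal matrix units of $M_2$, we get
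\begin{equation}\label{eq:UV}
A_i=U_i\begin{pmatrix}0&1\\1&u_i\end{pmatrix}V_i,\qquad V_iGU_j=\Pi_{ij}E_{11},\qquad V_iKU_j=E_{22}.
\end{equation}
In particular $V_iXU_i=\diag(v_i,1)$. A computation with $2\times2$ matrices now gives $\det(1-tXA_i)=D_i$ and
\[
B_i=U_iS_iV_i,\qquad S_i=\frac t{D_i}\begin{pmatrix}t&1\\1&u_i+tv_i\end{pmatrix}.
\]
From $Y=\sum_iU_iL^{a_i}[S_i]V_i$ we read off $QYQ=zCp$, $QY\xi=Cq$ and $\zeta^TYQ=q^T$. The first identity gives $\Pi=z(1-zCp)^{-1}C$. By \eqref{eq:xi}, the other two give $\alpha=Cq$ and $\beta=C^Tq$. So \eqref{eq:quadsystem} holds. Since $\Lambda_i=-\log D_i$, the second term in Theorem \ref{thm:main} has the required form.

For the first term, recall that the second tensor factor is transposed, so that
\[
\bB=\sum_i(U_i\otimes\bar V_i^T)\,L^{a_i}[S_i\otimes\bar S_i]\,(V_i\otimes\bar U_i^T).
\]
By \eqref{eq:UV},
\[
(V_i\otimes\bar U_i^T)\,\bW\,(U_j\otimes\bar V_j^T)=\Pi_{ij}\bar\Pi_{ji}\,E_{11}\otimes E_{11}+\Pi_{ij}\,E_{11}\otimes E_{22}+\bar\Pi_{ji}\,E_{22}\otimes E_{11}.
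\]
We apply Sylvester's identity $\det(1-ZZ')=\det(1-Z'Z)$. The coordinate $(2,2)$ drops out. In the coordinates $(1,1),(1,2),(2,1)$, and using $t(u_i+tv_i)=1-D_i$, we obtain
\[
\det(1-\bW\bB)=\det\left(1-\begin{pmatrix}\Pi\circ\bar\Pi^T&0&0\\0&\Pi&0\\0&0&\bar\Pi^T\end{pmatrix}\begin{pmatrix}h_4&h_3&h_3\\h_3&h_2-p&h_2\\h_3&h_2&h_2-\bar p\end{pmatrix}\right).
\]
Multiply the second block row on the left by $1-zCp$, and the third by $1-wC^T\bar p$. We have $(1-zCp)\Pi=zC$ and $(1-zCp)(1+\Pi p)=1$, and similarly for $\bar\Pi^T$. So the effect is to replace the diagonal blocks $\Pi,\bar\Pi^T$ by $zC,wC^T$ and to delete $p,\bar p$ from the last matrix. That matrix now has two equal block rows and two equal block columns. Merging them by Sylvester's identity gives
\[
\det(1-zCp)\,\det(1-wC^T\bar p)\,\det(1-\bW\bB)=\Delta(z,w).
\]
At $w=0$ we have $\bar\Pi=0$ and $h_2=p$, so $\Delta(z,0)=\det(1-zCp)$. Likewise $\Delta(0,w)=\det(1-wC^T\bar p)$.
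\end{proof}

\begin{corollary}\label{cor:lambda}
For $P=ab+\lambda ba$, put $g=z/(1-\lambda z^2p_ap_b)$. The second line of \eqref{eq:quadsystem} becomes
\[
u_a=(1+\lambda)zq_b,\qquad u_b=(1+\lambda)zq_a,\qquad v_a=\lambda zgp_b,\qquad v_b=\lambda zgp_a .
\]
Let $y=\lambda g\bar g$ and, for $c\in\{a,b\}$, let $x_c=v_c\bar v_c$ and $\chi_c=h_2^ch_4^c-(h_3^c)^2$. Then
\begin{equation}\label{eq:Delta}
\begin{split}
\Delta={}&(1-x_ah_4^a)(1-x_bh_4^b)-y^2h_4^ah_4^b-(1+\lambda)(z+w)\,y\,h_3^ah_3^b\\
&-(z+\lambda w)(\lambda z+w)\Big((h_2^a-x_a\chi_a)(h_2^b-x_b\chi_b)-y^2\chi_a\chi_b\Big).
\end{split}
\end{equation}
\end{corollary}

\begin{proof}
In this case
\[
C=\begin{pmatrix}0&1\\\lambda&0\end{pmatrix},\qquad\Pi=\begin{pmatrix}\lambda zgp_b&g\\\lambda g&\lambda zgp_a\end{pmatrix},\qquad\Pi\circ\bar\Pi^T=\begin{pmatrix}x_a&y\\y&x_b\end{pmatrix},
\]
and \eqref{eq:Delta} is the expansion of the $4\times4$ determinant.
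\end{proof}

For $\lambda=0$ we get $\Delta=1-zwh_2^ah_2^b$ with $h_2^c=(R_1^c(u_c)-R_1^c(\bar u_c))/(u_c-\bar u_c)$, as in \cite{ALS26}.

\subsection{The first coefficients}

Let $\lambda=1$. Up to total degree three,
\[
\Delta=1-2zw(z+w)\kappa_3^a\kappa_3^b-(z+w)^2\big(\kappa_2^a+2(z+w)\kappa_3^a\kappa_1^b\big)\big(\kappa_2^b+2(z+w)\kappa_3^b\kappa_1^a\big)+\cdots,
\]
while
\[
-\log D_a=2z\kappa_1^bt+z^2\big(4\kappa_1^a\kappa_2^bt+(\kappa_2^b+2(\kappa_1^b)^2)t^2\big)+\cdots .
\]
Inserting these in Theorem \ref{thm:quad} reproduces the values of $\kappa_{1,1}^{ab+ba}$ and $\kappa_{2,1}^{ab+ba}$ that were found in \cite[Section 3.1]{MP25} by listing permutations.

\section{Commutator}\label{sec:comm}

For $\lambda=-1$ the series $u_a$ and $u_b$ vanish, and the odd cumulants separate from the even ones. It is convenient to absorb some signs. In this section $v_a,v_b,p_a,p_b$ are the series in $z^2$ defined by
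\[
v_a=\frac{z^2p_b}{1-z^2p_ap_b},\qquad v_b=\frac{z^2p_a}{1-z^2p_ap_b},\qquad p_c=\sum_{l\geq0}\kappa^c_{2l+2}v_c^l .
\]
For $c\in\{a,b\}$ we put $x_c=v_c\bar v_c$ and $h_j^c=\sum_{l,l'\geq0}\kappa^c_{j+2l+2l'}v_c^l\bar v_c^{l'}$. With $s=v_ap_a=v_bp_b$, let
\begin{align*}
\Gamma&=z^2w^2(1+s)(1+\bar s)(1+s+\bar s),\\
\Sigma&=x_ah_4^a+x_bh_4^b+\Gamma h_4^ah_4^b,\\
\Omega&=h_2^ah_2^b+\frac{(h_3^a)^2h_2^b(x_a+\Gamma h_4^b)+(h_3^b)^2h_2^a(x_b+\Gamma h_4^a)-\Gamma(h_3^ah_3^b)^2}{1-\Sigma}.
\end{align*}

\begin{theorem}\label{thm:comm}
Let $a,b$ be second order free. If $n+m$ is odd, then $\kappa_{n,m}^{ab-ba}=0$. Otherwise
\[
\kappa^{ab-ba}_{n,m}=(-1)^{\frac{n-m}2}\,nm\,[z^nw^m]\left(\sum_{l\geq1}\frac{\Sigma^l+(z+w)^{2l}\Omega^l}{l}+\sum_{c\in\{a,b\}}\sum_{l,l'\geq1}\frac{\kappa^c_{2l,2l'}}{l\,l'}v_c^l\bar v_c^{l'}\right).
\]
If $\kappa^b_{2l+1}=0$ for all $l\geq1$, or the same holds for $a$, then the expansion of the parenthesis in the individual cumulants has only positive terms.
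\end{theorem}

\begin{proof}
Let $\mathrm i=\sqrt{-1}$. The series $F_2$ of $\mathrm i(ab-ba)$ is given by Corollary \ref{cor:lambda} with $\lambda=-1$ and with $(z,w)$ replaced by $(\mathrm iz,\mathrm iw)$. This substitution turns $v_c,p_c,x_c,h_j^c$ into the series above, $y$ into $zw(1+s)(1+\bar s)$, and $(z+\lambda w)(\lambda z+w)$ into $(z-w)^2$. Since $v_av_b=z^2s(1+s)$, we have $y^2-x_ax_b=\Gamma$. So the first line of \eqref{eq:Delta} is $1-\Sigma$. Writing
\[
h_2^c-x_c\chi_c=h_2^c(1-x_ch_4^c)+x_c(h_3^c)^2,
\]
we see that the large parenthesis in \eqref{eq:Delta} is $(1-\Sigma)\Omega$. Therefore
\[
\Delta=(1-\Sigma)\big(1-(z-w)^2\Omega\big).
\]
Now expand the logarithms in Theorem \ref{thm:quad}, with $D_c=1-v_ct^2$. The factors $\Delta(z,0)$ and $\Delta(0,w)$ do not contribute to $z^nw^m$. All the series involved, except $(z-w)^2$, are even in $z$ and in $w$. This gives the vanishing for odd $n+m$. Replacing $w$ by $-w$ costs a sign $(-1)^m$, and removing the factor $\mathrm i$ costs $(-1)^{(n+m)/2}$. This gives the formula.

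The recursions for $v_c$ and $p_c$ have positive coefficients. So the only negative term is $-\Gamma(h_3^ah_3^b)^2$, which is zero under the last hypothesis.
\end{proof}

The formula agrees with the values of $\kappa_{1,1}$, $\kappa_{2,1}$ and $\kappa_{2,2}$ in \cite[Section 5.6]{MP25}. It also gives the coefficients $-18$ and $8$ of $(\kappa_3^a\kappa_3^b)^2$ in $\kappa_{3,3}$ and $\kappa_{4,2}$ found there.

\begin{remark}\label{rem:sign}
The negative term does compete with the positive ones. Take $\kappa_2^a=\kappa_2^b=1$, and let all the other cumulants except $\kappa_3^a,\kappa_3^b$ be zero. Then $\Sigma=0$ and $x_a=x_b=zwy$, where $y=zw/((1-z^2)(1-w^2))$. Hence the coefficient of $(\kappa_3^a\kappa_3^b)^2(\kappa_2^a\kappa_2^b)^{n-3}$ in $\kappa_{n,n}^{ab-ba}$ is
\[
n^2\,[z^nw^n]\sum_{l\geq1}(lz^2w^2-1)(z+w)^{2l}\sum_{j,j'\geq1}jj'z^{2j}w^{2j'} .
\]
It equals $-18$ for $n=3$. For $n\geq5$ it is at least
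\[
n^2\left((n-4)\binom{2n-8}{n-4}-\sum_{j,j'\geq1}jj'4^{n-j-j'}\right),
\]
which is positive for all large $n$, since the first term has order $\sqrt n\,4^n$. So, in a formula without cancellations for general $a$ and $b$, the sign of a monomial cannot be determined by congruence conditions on $n$, $m$ and the exponents.
\end{remark}

\section{Application to semicircular and free Poisson variables}\label{sec:app}

\subsection{Semicircular variables}

\begin{proposition}\label{prop:semi}
Let $a_1,\dots,a_k$ be second order free, with $\kappa_2^{a_i}=1$, $\kappa_{2,2}^{a_i}=\theta_i$, and all other cumulants of first and second order equal to zero. For $P=\sum_{i,j}c_{ij}a_ia_j$ and $v_i(z)=\big(zC(1-zC)^{-1}\big)_{ii}$, one has
\[
F_2^P(z,w)=-\log\frac{\det(1-zC-wC^T)}{\det(1-zC)\det(1-wC)}+\sum_{i=1}^k\theta_i\,v_i(z)v_i(w).
\]
\end{proposition}

\begin{proof}
The system \eqref{eq:quadsystem} is solved by $u=q=0$ and $p=1$. Then $h_2=1$ and $h_3=h_4=0$, and we apply Theorem \ref{thm:quad}.
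\end{proof}

For $ab\pm ba$ the determinant in the numerator is $1\mp(z\pm w)^2$, and $v_a=v_b=\pm z^2/(1\mp z^2)$. With the upper sign we recover \cite[Proposition 1.9]{MP25}. With the lower sign we get $\kappa_{n,m}^{ab-ba}=(-1)^{(n-m)/2}\kappa_{n,m}^{ab+ba}$ for even $n+m$. Thus the sign of the factorial term in \cite[Proposition 1.10]{MP25} should read $(-1)^{(n-m)/2}$. For $n=m=1$ this is confirmed by the general formula $\kappa_{1,1}^{ab-ba}=2\kappa_2^a\kappa_2^b$ of that paper.

\subsection{Free Poisson variables}

Let $a,b$ be second order free, with all first order cumulants equal to $1$ and all second order cumulants equal to $0$. These are the limits of independent square complex Wishart matrices. By Theorem \ref{thm:anti}, $\kappa_{n,m}^{ab+ba}=2|\JJ_{2n,2m}|$. So the next result also counts the indexing set of \cite{MP25}.

\begin{proposition}
Let $\eta(z)=z+2z^2+9z^3+\cdots$ be defined by $z=\eta(1-2\eta)(1-\eta^2)$, and let $\mu=(1-2\eta)(1-2\bar\eta)$. Then, for $n,m\geq1$,
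\[
\kappa_{n,m}^{ab+ba}=2|\JJ_{2n,2m}|=-nm\,[z^nw^m]\log\Big(\mu^2(1-\eta^2-\bar\eta^2)^2-(z+w+\mu\eta\bar\eta)^2\Big).
\]
\end{proposition}

\begin{proof}
We use Corollary \ref{cor:lambda} with $\lambda=1$, and drop the indices $a,b$ by symmetry. In one variable, $L$ is evaluation at $t=1$. So $p=q=1/(1-u-v)$, $h_2=h_3=h_4=p\bar p$ and $\chi=0$. With $\eta:=zp$ we have $u=2\eta$, $g=z/(1-\eta^2)$ and $v=\eta g$. The equation $1/p=1-u-v$ becomes $z=\eta(1-2\eta)(1-\eta^2)$. It follows that $y=\mu\eta\bar\eta$ and $(p\bar p)^{-1}-x=\mu(1-\eta^2-\bar\eta^2)$. Finally, \eqref{eq:Delta} reads
\[
\Delta=(p\bar p)^2\Big(\big((p\bar p)^{-1}-x\big)^2-(z+w+y)^2\Big),
\]
and the factor $(p\bar p)^2$ does not contribute to the mixed coefficients of the logarithm.
\end{proof}

The first values are $|\JJ_{2,2}|=1$, $|\JJ_{4,2}|=14$ and $|\JJ_{4,4}|=196$. The first two agree with the lists in \cite[Section 3.1]{MP25}.

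\end{document}
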